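\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\Large\textbf{Optimal Paths and Large Deviations for All Stable\\
Rotationally Symmetric Reflected Brownian Motions in the Octant}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the large deviations variational problem for semimartingale reflected Brownian motion (SRBM) in $\R^3_+$ for all stable, rotationally symmetric data. Liang and Hasenbein showed that gradual paths or spirals are optimal when the covariance is the identity and the reflection matrix satisfies an additional condition. We remove both assumptions, compute the value of the problem, and give a necessary and sufficient condition for spirals to be needed. The gradual-or-spiral alternative always holds for interior terminal points, and it holds for all terminal points when the correlation is non-negative. For an open set of negatively correlated data it fails on the boundary, and one further type of path is required. We also prove the large deviations principle for a class of SRBM's in the octant which includes all the stable rotationally symmetric ones.
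\end{abstract}


\section{Introduction and Main Results}

This paper concerns the tail of the stationary distribution of a semimartingale reflected Brownian motion (SRBM) in the octant. Such processes approximate heavily loaded queueing networks. Their tails are expected to obey a large deviations principle (LDP) whose rate function $I$ is the value of a variational problem (VP). A full analysis has three parts: proving the LDP, finding the shape of the optimal paths, and computing $I$.

The LDP was proved by Majewski \cite{maj} for $M$-matrix reflection, and by Dupuis and Ramanan \cite{dr} for a larger class with a Lipschitz reflection map. In the quadrant the VP was solved by Avram, Dai and Hasenbein \cite{adh}. In the octant, El Kharroubi et al.\ \cite{kytb} computed the costs of paths of prescribed types, and an example in \cite{dr} shows that optimal paths can be complicated.

The work closest to ours is that of Liang and Hasenbein \cite{lh}, who introduced \emph{rotationally symmetric} data. Such data have a common drift $\theta_0$, a common variance, a common correlation $\rho$, and reflection vectors which are the cyclic shifts of $(1,r_1,r_2)$. The main theorem of \cite{lh} says that some optimal path is gradual or is a classic spiral. It assumes that the covariance is the identity, that $0\le r_2<r_1$, and that $r_1,r_2$ satisfy a polynomial inequality. It does not determine which alternative occurs, and it does not give $I$.

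We carry out all three parts of the analysis for every stable rotationally symmetric SRBM. Put $s=r_1+r_2$ and $r=\max(r_1,r_2)$. The type of the optimal paths is governed by the \emph{spiral condition}
\begin{equation}\label{S}
r>1\qquad\mbox{and}\qquad (r-1)\left[6(1-\rho)-(2-s)^2\right]>(2\rho-s)(2-s)^2. \tag{S}
\end{equation}
The path types in our main result are described in Definition \ref{def:paths}.

\begin{theorem}\label{thm:main}
Consider the VP in $\R^3_+$ with stable, rotationally symmetric data.
\begin{itemize}
\item[(a)] Suppose (\ref{S}) holds. Then every non-zero boundary point is reached optimally by a classic spiral, and by no path with finitely many segments. Every interior point is reached optimally by a direct segment, or by a classic spiral followed by a direct segment.
\item[(b)] Suppose (\ref{S}) fails. Then every point is reached optimally by a gradual path or a crossing path, and hence with at most three segments. For points in the interior or on an axis the path is gradual.
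\item[(c)] In (b), gradual paths suffice for all points if $\rho\ge0$, or if $r_1,r_2\ge0$, or if $r_1=r_2$. For a non-empty open set of parameters $(r_1,r_2,\rho)$, however, there are points to which neither a gradual path nor a classic spiral is optimal.
\end{itemize}
\end{theorem}

Part (a) is contained in Theorem \ref{thm:zero}. Parts (b) and (c) follow from Theorems \ref{thm:zero}, \ref{thm:plus} and \ref{thm:minus}, Proposition \ref{prop:cross}, and the second example in Section \ref{sec:examples}. These theorems also give $I$. When $s\ge2\rho$ it is concave: it is the minimum of at most six linear functions, with coefficients rational in the data. When $s\le2\rho$ it is convex: it is the support function of an explicit convex set. The dividing case $s=2\rho$ is the skew-symmetric case of Harrison and Williams \cite{hw}.

Our second result shows that $I$ is indeed the rate function. It requires neither symmetry nor uniqueness in the Skorohod problem.

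\begin{theorem}\label{thm:ldp}
Consider an SRBM in $\R^3_+$ whose reflection matrix is completely-$\mathcal S$ and has positive $2\times2$ principal minors. Suppose every fluid path converges to the origin. Then the stationary distribution satisfies the LDP with rate function $I$. In particular, this is so for every stable rotationally symmetric SRBM.
\end{theorem}

For these data, Theorem \ref{thm:ldp} proves the LDP conjecture stated in \cite{lh}. Theorem \ref{thm:main} also bears on work of Farlow \cite{far}, who, as reported in \cite{lh}, gave evidence that spirals are optimal precisely when $r>1$. We find that spirals are needed only if $r>1$, and that the converse holds when $s\ge2\rho$. The converse is false in general: (\ref{S}) fails for $\rho=0$, $r_1=3/2$, $r_2=-2$.

The proofs in \cite{lh} compare paths with one another. We instead write down a candidate for $I$, check that it is a subsolution, and trace a path of equal cost backward from the terminal point. Subsolutions are a standard tool, and they are applied to this VP by Leder, Liu and Wang \cite{llw}; see also \cite{far}. Following optimal paths in reversed time is central to \cite{dr}. The description of the data by an ellipsoid, rays and symmetry points is due to Dai and Miyazawa \cite{dm} and Dai, Miyazawa and Wu \cite{dmw}.

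Sections \ref{sec:vp}--\ref{sec:sym} describe the VP, the process and the symmetric data, and Section \ref{sec:prelim} collects our tools. Sections \ref{sec:zero}--\ref{sec:minus} solve the VP in three regions which partition the parameter space. Section \ref{sec:ldp} proves the LDP and Section \ref{sec:examples} gives two examples. Some algebra is deferred to the Appendix.

\section{The Variational Problem}\label{sec:vp}

The data are a vector $\theta\in\R^3$, a positive definite matrix $\Gamma$, and a matrix $R$ with columns $R_1,R_2,R_3$. We write $v\cdot w$ and $|v|$ for the Euclidean inner product and norm, and put $\|v\|^2=v'\Gamma^{-1}v$ and $\one=(1,1,1)$. Vector inequalities are componentwise. For $K\subset\{1,2,3\}$ let
$$F_K=\{v\in\R^3_+: v_i=0\mbox{ for }i\in K\},$$
and let $F_K^\circ$ be its relative interior. Thus $F_{12}$ is the axis through $e_3$. We always assume that $R$ is \emph{completely-$\mathcal S$}: for each principal submatrix $R_{KK}$ there is a $u>0$ with $R_{KK}u>0$.

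\begin{definition}[The Skorohod Problem]
Let $x$ be a continuous path with $x(0)\ge0$. A pair $(y,z)$ of continuous paths is a \emph{regulation} of $x$ if $z=x+Ry\ge0$, $y(0)=0$, and each $y_i$ is non-decreasing and increases only when $z_i=0$. We then call $(x,y,z)$ a \emph{triple}.
\end{definition}

\begin{definition}[The Variational Problem]
The \emph{cost} of a triple on $[0,T]$ is $\frac12\int_0^T\|\dot x-\theta\|^2dt$ if $x$ is absolutely continuous, and is infinite otherwise. For $v\in\R^3_+$, $I(v)$ is the infimum of the cost over all $T\ge0$ and all triples with $z(0)=0$ and $z(T)=v$. If a triple attains the infimum, $z$ is an \emph{optimal path} to $v$.
\end{definition}

\begin{definition}\label{def:paths}
A segment of a path is \emph{direct} if $y$ is constant along it.
\begin{enumerate}
\item A piecewise linear path from the origin is \emph{gradual} if the set of positive coordinates grows strictly from each vertex to the next.
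\item A \emph{crossing path} is a gradual path to a boundary point, followed by one segment which passes through the interior of the octant and ends in some $F_j^\circ$.
\item A \emph{classic spiral} is a path from the origin which stays on the boundary and has infinitely many segments. Read backward, its vertices after the terminal point visit the three axes cyclically, and their norms decrease by a fixed \emph{shrink factor} $k\in(0,1)$.
\end{enumerate}
\end{definition}

As in \cite{lh}, a path which returns to the boundary through the interior does not count as gradual. We need two known facts.

\begin{lemma}\label{lem:known}
Let $R$ be completely-$\mathcal S$.
\begin{itemize}
\item[(i)] \emph{\cite{rw}} The transpose $R'$ is completely-$\mathcal S$.
\item[(ii)] \emph{\cite{bk,daiw}} There is a constant $C$ such that, for every triple and every interval, the oscillations of $y$ and $z$ are at most $C$ times the oscillation of $x$.
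\end{itemize}
\end{lemma}

Part (ii) has two consequences. First, if $x$ is absolutely continuous then so are $y$ and $z$, and for almost every $t$
\begin{equation}\label{ae}
\dot z_i(t)=0\mbox{ for }i\in K(t),\qquad \dot y_j(t)=0\mbox{ for }j\notin K(t),
\end{equation}
where $K(t)=\{i:z_i(t)=0\}$. Second, if $(x^n,y^n,z^n)$ are triples and $x^n\to x$ uniformly on compact sets, then a subsequence converges to a triple $(x,y,z)$. The subsequence comes from the Arzel\`a--Ascoli theorem. The limit is a triple because, if $z_i>0$ on a compact interval, then $y^n_i$ is constant there for large $n$. We call this the \emph{compactness property}.

\section{SRBM and Large Deviations Background}

An SRBM with data $(\theta,\Gamma,R)$ is the last component of an adapted random triple $(X,Y,Z)$ in which $X$ is a Brownian motion, relative to the given filtration, with drift $\theta$ and covariance $\Gamma$. For completely-$\mathcal S$ matrices it exists and is unique in law \cite{tw}.

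A \emph{fluid path} is the component $z$ of a triple with $x(t)=x(0)+\theta t$. If every fluid path converges to the origin, then the SRBM has a unique stationary distribution $\pi$ \cite{dw}, and by Budhiraja and Lee \cite{bl}
\begin{equation}\label{moment}
\int e^{\kappa|v|}\,\pi(dv)<\infty\qquad\mbox{for some }\kappa>0.
\end{equation}
We say that $\pi$ \emph{satisfies the LDP with rate function $I$} if, for all closed sets $F$ and relatively open sets $O$ in $\R^3_+$,
$$\limsup_{u\to\infty}\frac1u\log\pi(uF)\le-\inf_F I,\qquad
\liminf_{u\to\infty}\frac1u\log\pi(uO)\ge-\inf_O I.$$

\section{Symmetric SRBM}\label{sec:sym}

\begin{definition}
The data are \textbf{rotationally symmetric} if
$$\theta=\theta_0\one,\qquad \Gamma=\sigma^2\begin{pmatrix}1&\rho&\rho\\ \rho&1&\rho\\ \rho&\rho&1\end{pmatrix},\qquad
R=\begin{pmatrix}1&r_2&r_1\\ r_1&1&r_2\\ r_2&r_1&1\end{pmatrix},$$
with $\sigma>0$ and $-1/2<\rho<1$. They are \textbf{stable} if $\theta_0<0$ and $-1<r_1+r_2<2$.
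\end{definition}

The range of $\rho$ is the one in which $\Gamma$ is positive definite. It is shown in \cite{lh}, using \cite{bdh}, that the stability inequalities are equivalent to existence and positive recurrence of the SRBM. Replacing $(\theta_0,\sigma)$ by $(-1,1)$ multiplies $I$ by $\sigma^2/|\theta_0|$ and changes only the speed of the optimal paths. So from now on symmetric data are stable, with $\theta=-\one$ and $\sigma=1$.

A \emph{rotation} is a cyclic shift of the coordinates. It leaves the problem unchanged. \emph{Mirroring} exchanges the first two coordinates, and its only effect on the problem is to exchange $r_1$ and $r_2$. Besides $s$ and $r$, we use the constants
$$S=1+s,\qquad \chi=1-r_1r_2,\qquad \eps=s-2\rho,$$
$$G=(2-s)S+\eps(2s-1),\qquad N=(2-s)S+3\eps=6(1-\rho)-(2-s)^2,$$
$$\Xi=(r-1)N+\eps(2-s)^2.$$
Here $S>0$ and $\chi\ge1-s^2/4>0$. Condition (\ref{S}) says that $r>1$ and $\Xi>0$. We divide the parameters into three regions:
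\begin{itemize}
\item $\cR_0$: either $\eps=0$, or both $r\ge1$ and $\Xi\ge0$;
\item $\cR_+$: $\eps>0$ and $r<1$;
\item $\cR_-$: $\eps<0$, and either $r<1$ or $\Xi<0$.
\end{itemize}
This is a partition, because $\eps>0$ and $r\ge1$ imply $\Xi>0$. Condition (\ref{S}) can hold only in $\cR_0$.

The vector $n=R_1\times R_2=(r_1^2-r_2,\;r_2^2-r_1,\;\chi)$ satisfies
$$\Delta:=\one\cdot n=\tfrac12\left[(1-r_1)^2+(1-r_2)^2+(r_1-r_2)^2\right]>0.$$

\begin{lemma}\label{lem:fluid}
Stable rotationally symmetric data satisfy the hypotheses of Theorem \ref{thm:ldp}.
\end{lemma}
\begin{proof}
The principal minors of $R$ are $1$, $\chi$ and $S\Delta$. They are positive, and so $R$ is completely-$\mathcal S$. Consider a fluid path at a time when (\ref{ae}) holds and $z(t)\ne0$. After a rotation $K(t)$ is $\emptyset$, $\{2\}$ or $\{1,2\}$. Let $\ell$ be $\one$, $(1,-s,1)$ or $n/\chi$, respectively. Then $\ell_j=1$ for $j\notin K(t)$ and $\ell\cdot R_i=0$ for $i\in K(t)$. Therefore
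$$\one\cdot\dot z=\ell\cdot\dot z=\ell\cdot\theta\le-\min(3,\,2-s,\,\Delta/\chi)<0.$$
Thus $z$ reaches the origin and stays there.
\end{proof}

\section{Optimal Path Preliminaries}\label{sec:prelim}

We begin with general data. Let $H(p)=\frac12p'\Gamma p+\theta\cdot p$, and for $|K|\le2$ define
$$E=\{p:H(p)\le0\},\qquad E_K=\{p\in E:p\cdot R_i\le0\mbox{ for }i\in K\},\qquad c_K(w)=\max_{p\in E_K}p\cdot w.$$
The functions $c_K$ are non-negative and sublinear, and they decrease as $K$ grows. We write $h=c_\emptyset$. A direct computation gives
\begin{equation}\label{h}
h(\xi)=\|\theta\|\,\|\xi\|-\theta'\Gamma^{-1}\xi=\inf_{T>0}\frac T2\,\|\xi/T-\theta\|^2,
\end{equation}
and the minimax theorem gives
\begin{equation}\label{dual}
c_K(w)=\inf\{h(w-R\bar y):\ \bar y\ge0,\ \bar y_j=0\mbox{ for }j\notin K\}.
\end{equation}
By (\ref{ae}), (\ref{h}) and (\ref{dual}), a triple of finite cost satisfies
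\begin{equation}\label{local}
c_{K(t)}(\dot z(t))\le\tfrac12\|\dot x(t)-\theta\|^2\qquad\mbox{for almost every $t$ with }z(t)\ne0.
\end{equation}
In particular, a segment with displacement $w$ which runs through $F_K^\circ$ costs at least $c_K(w)$.

\begin{lemma}[Verification]\label{lem:verify}
Suppose that $V:\R^3_+\to\R$ satisfies $V(0)=0$ and, for every $K$ with $|K|\le2$,
\begin{equation}\label{sub}
V(v)-V(w)\le c_K(v-w)\qquad\mbox{for all }v,w\in F_K.
\end{equation}
Then $V\le I$. Moreover, (\ref{sub}) holds for a given $K$ if, on $F_K$, $V$ is a minimum or a maximum of functions $v\mapsto p\cdot v$ with $p\in E_K$.
\end{lemma}
\begin{proof}
The case $K=\emptyset$ shows that $V$ is Lipschitz. So $V(z(t))$ is absolutely continuous along any triple of finite cost. By (\ref{ae}), for almost every $t$ the point $z(t)+\eta\dot z(t)$ lies in $F_{K(t)}$ for small $\eta$. Hence the derivative of $V(z(t))$ is at most $c_{K(t)}(\dot z(t))$ if $z(t)\ne0$, and it vanishes if $z(t)=0$. Integrating (\ref{local}) gives $V\le I$. For the last claim, use the $p$ which attains the minimum at $w$, or the maximum at $v$.
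\end{proof}

From here to the end of Section \ref{sec:minus} the data are symmetric. Then $\one\cdot p\ge0$ on $E$, and
\begin{equation}\label{grad}
\partial_iH(p)-\partial_jH(p)=(1-\rho)(p_i-p_j),\qquad
p\cdot\nabla H(p)=\tfrac12p'\Gamma p=\one\cdot p\ \mbox{ if }H(p)=0.
\end{equation}
We write $a=c_{12}(e_3)$. The next lemma, proved in the Appendix, identifies two important points of $E$.

\begin{lemma}\label{lem:points}
There are positive numbers $b$ and $a_0$ with
\begin{equation}\label{ab}
\frac2b=\frac{G}{2-s}=1+2\rho+\frac{\eps S}{2-s},\qquad \frac2{a_0}=1+2\rho+\frac{\eps S}{\chi},
\end{equation}
and they satisfy
\begin{equation}\label{compare}
\frac2{a_0}-\frac2b=\frac{\eps S(1-r_1)(1-r_2)}{\chi(2-s)}.
\end{equation}
\begin{itemize}
\item[(i)] The point $p^0=b(1,-s,1)$ satisfies $H(p^0)=0$, $p^0\cdot R_2=0$ and $p^0\cdot R_1=bS(1-r_1)$. If $r_1\ge r_2$, then
$$\zeta:=\nabla H(p^0)+\frac NG R_2=\Big(-\frac\Xi G,\;0,\;2-s+\frac\Xi G\Big),\qquad \zeta_3-\zeta_1=(r_1-r_2)\frac NG.$$
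\item[(ii)] The point $P=a_0n/\chi$ satisfies $H(P)=0$, $P\cdot R_1=P\cdot R_2=0$, $P_3=a_0$, and $a_0-P_i=a_0S(1-r_i)/\chi$ for $i=1,2$.
\item[(iii)] Let $d^1=(-r_1,1,0)$, $d^2=(1,-r_2,0)$ and $g_i=1-2\rho r_i+r_i^2=\chi+\eps r_i>0$. Put
$$A=a_0+\frac{a_0\eps(1-r_2)}{g_2},\qquad B=a_0+\frac{a_0\eps(1-r_1)}{g_1},\qquad m_1=A-P_1,\qquad m_2=B-P_2.$$
Then $H(P+td^2)=\frac12g_2t(t-m_1)$ and $H(P+td^1)=\frac12g_1t(t-m_2)$.
\end{itemize}
\end{lemma}

Note that $d^i\cdot R_i=0$ and $d^1\cdot R_2=d^2\cdot R_1=\chi$. The next lemma is a dual form of the one-segment analysis in \cite{adh,kytb}.

\begin{lemma}[Segments]\label{lem:seg}
Let $|K|\le2$, and let $w\ne0$ satisfy $w_i=0$ for $i\in K$. A point $p\in E_K$ attains $c_K(w)$ if and only if $H(p)=0$ and
$$w=\lambda\Big(\nabla H(p)+\sum_{i\in K}\mu_iR_i\Big)\qquad\mbox{with }\lambda>0,\quad \mu_i\ge0,\quad \mu_i\,p\cdot R_i=0.$$
This point is unique. Any segment in $F_K$ with displacement $w$ can be traversed at cost $c_K(w)$.
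\end{lemma}
\begin{proof}
A rotation of $P/2$ lies in $E_K$ and in the interior of $E$, so the Karush--Kuhn--Tucker conditions are necessary and sufficient. The multiplier of $H$ cannot vanish, since $R_{KK}$ is invertible and $w\ne0$. Thus all maximizers lie on the boundary of the strictly convex set $E$, which gives uniqueness. Finally, take $\dot x=\nabla H(p)$ and $\dot y_i=\mu_i$ for a time $\lambda$. By (\ref{grad}) the cost is $\lambda p'\Gamma p/2=p\cdot w$.
\end{proof}

\begin{lemma}\label{lem:axis}
If $\eps\ge0$ and $r\le1$, then $a=a_0$. Moreover $\nabla H(P)+\mu_1R_1+\mu_2R_2$ is a positive multiple of $e_3$, where $\mu_1=g_2m_1/(2\chi)$ and $\mu_2=g_1m_2/(2\chi)$.
\end{lemma}
\begin{proof}
We have $A,B\ge a_0\ge P_1,P_2$, so $\mu_1,\mu_2\ge0$. By Lemma \ref{lem:points}(iii), the vector in the statement is orthogonal to $d^1$ and $d^2$. Hence it is a multiple of $e_3$. Its inner product with $P$ is $\one\cdot P>0$, so the multiple is positive. Lemma \ref{lem:seg} now gives $a=P_3$.
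\end{proof}

Several of our constructions produce a \emph{three-stage path}. Its vertices are $0,v^1,v^2,v$, possibly with repetitions. Here $v^1$ lies on an axis, $v^2$ either equals $v^1$ or lies in $F_i^\circ$ for a face $F_i$ containing $v^1$, and the last segment is direct.

\begin{lemma}\label{lem:stage}
Suppose a three-stage path to $v$ is optimal. If $v$ is an interior point, the path is gradual. If $v\in F_j^\circ$ and $v^2\notin F_j$, it is a crossing path. If $v\in F_j^\circ$ and $v^2\in F_j$, then some gradual path to $v$ is optimal.
\end{lemma}
\begin{proof}
The first two claims follow from the definitions. In the third case $v^1\in F_j$ as well. Since $c_j$ is subadditive and $c_j\le h$, the last two stages can be replaced by one segment in $F_j$ at no extra cost.
\end{proof}

\section{Results for Spiral Paths}\label{sec:zero}

In the region $\cR_0$ the function $I$ is linear on the boundary of the octant. This is what allows an exact treatment of spirals.

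\begin{theorem}\label{thm:zero}
In $\cR_0$,
\begin{equation}\label{Izero}
I(v)=\begin{cases} b\,\one\cdot v+(6\eps/G)\min(v_1,v_2,v_3)&\mbox{if }\eps\ge0,\\
\max\{p\cdot v:\ p\in E,\ p\le b\one\}&\mbox{if }\eps<0.\end{cases}
\end{equation}
If (\ref{S}) fails, every point has a gradual optimal path. If (\ref{S}) holds, then so do the conclusions of Theorem \ref{thm:main}(a), with shrink factor
$$k=\frac{\Xi}{\Xi+(2-s)G}.$$
\end{theorem}
\begin{proof}
By mirroring, assume $r_1\ge r_2$. We have $N>0$. This is clear if $\eps\ge0$, and otherwise it follows from $r\ge1$ and $(r-1)N\ge-\eps(2-s)^2>0$. Hence $\zeta_3\ge\zeta_1$, and since $\zeta_1+\zeta_3>0$, also $\zeta_3>0$. Because $\partial_2H(p^0)=-N/G$, the point
$$\hat p=p^0+\frac{2N}Ge_2=b\one+\frac{6\eps}Ge_2$$
satisfies $H(\hat p)=0$ and $\partial_2H(\hat p)=N/G$. Let $V$ be the right-hand side of (\ref{Izero}).

\textbf{Step 1: the lower bound.} If $\eps\ge0$, then $V(v)$ is the minimum of $p\cdot v$ over the rotations $p$ of $\hat p$. If $\eps<0$, these rotations are feasible in the maximum. In both cases (\ref{sub}) holds for $K=\emptyset$, and $V(v)=b\,\one\cdot v$ on the boundary. So $V(v)=p^0\cdot v$ on $F_2$, which gives (\ref{sub}) on the faces. On the axes we need $b\le a$. If $r_1\ge1$ this holds because $p^0\in E_{12}$. Otherwise $\eps=0$ and $b=a_0=a$. Thus $V\le I$.

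\textbf{Step 2: boundary points.} By Lemma \ref{lem:seg}, a segment in $F_2$ with direction $\zeta$ costs $b$ times the increase in $\one\cdot z$. Moving from a point of $F_2^\circ$ in the direction $-\zeta$, we meet an axis. By rotation and scaling, it therefore suffices to reach $e_3$ at cost $b$.

Suppose (\ref{S}) holds. Then $k\in(0,1)$ and $\zeta$ is a positive multiple of $e_3-ke_1$. The segment from $ke_1$ to $e_3$ costs $b(1-k)$. Precede it by its rotated copies, scaled by $k,k^2,\ldots$. The durations are summable and the velocities are bounded, so we obtain a triple. Its path is a classic spiral of cost $b$.

Suppose (\ref{S}) fails. If $\Xi=0$, then $\zeta$ is a positive multiple of $e_3$, and $a\le c_2(e_3)=b$. If $\Xi\neq0$, the definition of $\cR_0$ forces $\eps\ge0$, $r_1\le1$ and $\eps(1-r_1)=0$. Then $a=a_0=b$ by Lemma \ref{lem:axis} and (\ref{compare}). In either case we travel along the axis, and the resulting paths are gradual.

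\textbf{Step 3: interior points.} First let $\eps\ge0$. Rotate so that $v_2$ is the smallest coordinate, and put $u=\nabla H(\hat p)$. Then $u_2>0$, and $u_1,u_3\le u_2$ by (\ref{grad}). So $w=v-(v_2/u_2)u$ lies in $F_2$. The path of Step 2 to $w$, followed by a direct segment, costs $\hat p\cdot w+\hat p\cdot(v-w)=V(v)$.

Now let $\eps<0$, and let $p$ attain the maximum in (\ref{Izero}). Small positive multiples of $\one$ are strictly feasible. So the Karush--Kuhn--Tucker conditions give $v=\xi+w$, with $h(\xi)=p\cdot\xi$, $w\ge0$ and $w_i(b-p_i)=0$ for all $i$. By (\ref{ab}), $b(1+2\rho)>2$, which means that $b\one\notin E$. Hence some $w_i$ vanishes. The path of Step 2 to $w$, followed by a direct segment, costs $p\cdot w+p\cdot\xi=V(v)$. This completes the proof of (\ref{Izero}).

\textbf{Step 4: spirals are needed.} Assume (\ref{S}), so that $\zeta_1<0$ and $p^0\cdot R_1<0$. Choose $d$ with $d\cdot R_2=0$, $d_1=1$, and $d_3>0$ so small that $\nabla H(p^0)\cdot d=\zeta\cdot d<0$. For small $\eta>0$ the point $p^0+\eta d$ lies in $E_{12}$, and its first and third coordinates exceed $b$. By rotation,
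\begin{equation}\label{strict}
c_K(w)>b\,\one\cdot w=I(w)\qquad\mbox{for }w\in F_K^\circ,\quad |K|\in\{1,2\}.
\end{equation}
Suppose a path with finitely many segments is optimal to a non-zero boundary point. Discard the part before its last visit to the origin, and let $w\in F_K^\circ$ be the first later vertex on the boundary. The path reaches $w$ by one segment in $F_K^\circ$, or by segments through the interior. By (\ref{local}), this part costs at least $c_K(w)$. But an initial part of an optimal path is optimal, which contradicts (\ref{strict}).
\end{proof}

\section{Optimal Paths in the Concave Case}\label{sec:plus}

In this section the parameters lie in $\cR_+$. By Lemmas \ref{lem:points} and \ref{lem:axis}, $a=a_0$ and $A,B>a>P_1,P_2$. Set $\omega=(A,B,a)$ and
$$\sigma_1=\omega\cdot R_1=m_1+r_1m_2,\qquad \sigma_2=\omega\cdot R_2=r_2m_1+m_2.$$
At least one $\sigma_i$ is positive, since $(1-r_2)\sigma_1+(1-r_1)\sigma_2=\chi(m_1+m_2)$. Define
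$$q^1=P+m_2d^1=\omega-\sigma_1e_1,\qquad q^2=P+m_1d^2=\omega-\sigma_2e_2,$$
$$p^1=\omega+\frac{\eps\sigma_2}{\chi}e_1,\qquad p^2=\omega+\frac{\eps\sigma_1}{\chi}e_2.$$
By Lemma \ref{lem:points}, $H(q^i)=0$ and $q^i\cdot R_i=0$.

\begin{lemma}\label{lem:plus}
For $i=1,2$ let $\delta_i=-2\partial_iH(q^i)$. Then $p^i=q^i+\delta_ie_i$, and consequently $H(p^i)=0$ and $\partial_iH(p^i)=\delta_i/2$. Furthermore $p^i_i>a$, and $\delta_i>0$ whenever $\sigma_i\ge0$.
\end{lemma}
\begin{proof}
By mirroring, take $i=2$. Lemma \ref{lem:axis} gives $\partial_2H(P)=-r_1\mu_1-\mu_2$, and $\partial_2H(q^2)=\partial_2H(P)+(\rho-r_2)m_1$. Using $g_i=\chi+\eps r_i$ and $\sigma_1=r_1\sigma_2+\chi m_1$, we obtain
$$\delta_2=\frac{r_1g_2m_1+g_1m_2}{\chi}+(r_2-r_1+\eps)m_1=\frac{g_1\sigma_2}{\chi}+\eps m_1=\sigma_2+\frac{\eps\sigma_1}\chi.$$
This proves all the claims except $p^2_2>a$. For that one, write
\begin{equation}\label{sigma}
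\sigma_1=aS+(A-a)+r_1(B-a).
\end{equation}
It follows that $\chi(p^2_2-a)=g_1(B-a)+\eps(aS+A-a)>0$.
\end{proof}

\begin{theorem}\label{thm:plus}
In $\cR_+$, $I(v)=\min_{p\in\Pi}p\cdot v$, where $\Pi$ consists of $p^1$, $p^2$ and their rotations. Every point has an optimal path which is gradual or crossing.
\end{theorem}
\begin{proof}
Let $V(v)=\min_{p\in\Pi}p\cdot v$.

\textbf{Step 1: the lower bound.} Since $\Pi\subset E$, (\ref{sub}) holds for $K=\emptyset$. Put $\tilde A=\min(A,p^1_1)\in(a,A]$ and $\tilde B=\min(B,p^2_2)\in(a,B]$. For $v\ge0$,
$$\min(p^1\cdot v,\,p^2\cdot v)-a\,\one\cdot v\ \ge\ (\tilde A-a)v_1+(\tilde B-a)v_2,$$
with equality if $v_1v_2=0$. Apply this to the three rotations of a point $v\in F_2$. Two of them give exactly $(\tilde A-a)v_1$ and $(\tilde B-a)v_3$. The third gives at least $(\tilde A-a)v_3+(\tilde B-a)v_1$. This is no smaller than the first value if $v_1\le v_3$, and no smaller than the second otherwise. Hence
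\begin{equation}\label{Vface}
V(v)=\min(\tilde Av_1+av_3,\ av_1+\tilde Bv_3)\qquad\mbox{for }v\in F_2.
\end{equation}
The segment from $P$ to $q^2$ lies in $E_2$ and contains a point of the form $(\tilde A,\cdot,a)$. Rotating the segment from $P$ to $q^1$, we also find a point $(a,\cdot,\tilde B)$ in $E_2$. So (\ref{sub}) holds on the faces. It holds on the axes because $V(e_3)=a$. Thus $V\le I$, and a single segment is optimal to any point on an axis.

\textbf{Step 2: the path.} After a rotation, $V(v)=p^i\cdot v$ with $i=1$ or $2$. We may assume $\sigma_i>0$. Indeed, if for instance $i=2$ and $\sigma_2\le0$, then $\sigma_1>0$ and $p^1\le\omega\le p^2$, so we can take $i=1$. By mirroring, let $i=2$.

Put $u=\nabla H(p^2)$, so that $u_2=\delta_2/2>0$. Let $w=v-(v_2/u_2)u$, which has $w_2=0$. For $p\in\Pi$, convexity of $E$ gives $(p-p^2)\cdot u\le0$. Therefore
$$(p-p^2)\cdot w\ge(p-p^2)\cdot v\ge0.$$
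Taking $p=p^1$ gives $\eps\sigma_2w_1\ge0$, so $w_1\ge0$. Taking $p=(a,p^1_1,B)$ gives
\begin{equation}\label{cone}
(B-a)w_3\ge(A-a)w_1.
\end{equation}
Hence $w\in F_{12}\cup F_2^\circ$.

Next put $\nu=\nabla H(q^2)+\frac12\delta_2R_2$. Then $\nu_2=0$, and $\nu_1=\nu\cdot d^2=g_2m_1/2>0$ by Lemma \ref{lem:points}(iii). By Lemma \ref{lem:seg}, $q^2$ attains $c_2(\nu)$. Comparing it with $(a,q^1_1,B)\in E_2$ yields $(B-a)\nu_3\le(A-a)\nu_1$. Together with (\ref{cone}), this shows that $w-(w_1/\nu_1)\nu=\alpha e_3$ with $\alpha\ge0$. The three-stage path with vertices $0,\alpha e_3,w,v$ costs
$$a\alpha+q^2\cdot(w-\alpha e_3)+p^2\cdot(v-w)=p^2\cdot v=V(v).$$
It is therefore optimal, and Lemma \ref{lem:stage} applies.
\end{proof}

We can say exactly when crossing paths are needed in this region.

\begin{proposition}\label{prop:cross}
Let the parameters lie in $\cR_+$.
\begin{itemize}
\item[(i)] If $\sigma_1,\sigma_2\ge0$, every point has a gradual optimal path. This is the case if $\rho\ge0$, or $r_1,r_2\ge0$, or $r_1=r_2$.
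\item[(ii)] If $\sigma_1<0$, then no gradual path or classic spiral is optimal to a point $v\in F_1^\circ$ with $(B-a)v_2\le(A-a)v_3$. The mirrored statement holds if $\sigma_2<0$.
\end{itemize}
\end{proposition}
\begin{proof}
\textbf{Part (i).} Here $\tilde A=A$ and $\tilde B=B$. Only points in the relative interior of a face need attention. By (\ref{Vface}), after rotating and mirroring we may assume $v\in F_2^\circ$ and $V(v)=Av_1+av_3$. Then (\ref{cone}) holds with $w=v$, and $\delta_2>0$. The last paragraph of the previous proof gives a gradual optimal path.

If $r_1,r_2\ge0$, both $\sigma_i$ are clearly positive. If $r_1=r_2$ they are equal, and hence positive. Finally let $\rho\ge0$. By mirroring it suffices to consider $\sigma_1$, and we may assume $r_1<0$. Since $s>0$ and $r_2<1$, we have $|r_1|<1$. So $g_1\ge1+r_1^2\ge|r_1|(1-r_1)$, that is, $|r_1|(B-a)\le a\eps$. Now (\ref{sigma}) gives $\sigma_1\ge a(S-\eps)=a(1+2\rho)>0$.

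\textbf{Part (ii).} The last segment of a gradual path or classic spiral to $v$ runs through $F_1^\circ$, starting from a point $w=\alpha e_2$ or $w=\alpha e_3$ with $\alpha\ge0$. So the path costs at least $I(w)+c_1(v-w)=a\alpha+c_1(v-w)$. The set $E_1$ contains $q^1=(\cdot,B,a)$ and the rotation $(\cdot,a,A)$ of $q^2$. Hence the cost is at least
$$\min(Bv_2+av_3,\ av_2+Av_3)=Bv_2+av_3>p^2\cdot v\ge I(v).\qedhere$$
\end{proof}

\section{Optimal Paths in the Convex Case}\label{sec:minus}

In this section the parameters lie in $\cR_-$. Define the closed convex sets
$$C_i=\{p\in\R^3:\mbox{ there is a }q\in E_i\mbox{ with }p_j\le q_j\mbox{ for both }j\ne i\},$$
$$\cD=E\cap C_1\cap C_2\cap C_3\cap\{p\le a\one\},\qquad \cD'=E\cap C_1\cap C_2\cap\{p_3\le a\}.$$
The support function of $C_i$ equals $c_i$ on $F_i$ and is infinite elsewhere. We will show that $I$ is the support function of $\cD$. The main task is to prove that only one of the constraints $C_i$ matters at a time.

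\begin{lemma}\label{lem:beta}
There is a $\beta\in(0,a)$ such that $\beta\one\notin E$ and, for each $i$, the following holds. The set $C_i$ contains $\beta\one$, and if $p\in C_i$ then $\min_{j\ne i}p_j\le\beta$, with equality only if both of these coordinates equal $\beta$.
\end{lemma}
\begin{proof}
By symmetry, assume $r_1\ge r_2$ and $i=2$.

\textbf{Case 1: $N\ge0$.} Take $\beta=b$. Then $\beta\one\notin E$ by (\ref{ab}), and $\beta\one\in C_2$ because $p^0\in E_2$. We have $\Xi<0$, by assumption if $r\ge1$ and automatically if $r<1$. So $\zeta_3\ge\zeta_1>0$. By Lemma \ref{lem:seg}, $\zeta\cdot p\le\zeta\cdot p^0$ on $E_2$, and hence on $C_2$. This proves the claim about $\min(p_1,p_3)$.

It remains to show that $a>b$. If $r_1<1$, then $a\ge a_0>b$ by (\ref{compare}). If $r_1\ge1$, then $p^0\in E_{12}$. The vector $d=(0,-r_1,1)-td^2$ has $d\cdot R_2=0$ and $d_3=1$. For large $t$ it also has $d\cdot R_1<0$ and $\nabla H(p^0)\cdot d=\zeta_3-t\zeta_1<0$. So $p^0+\eta d\in E_{12}$ for small $\eta>0$, and again $a>b$.

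\textbf{Case 2: $N<0$.} Choose $\lambda>0$ with $(2-s)/(1+\lambda)=\sqrt{6(1-\rho)}$. Replace $R$ by $\tilde R=(R+\lambda\one\one')/(1+\lambda)$, and mark the new quantities with tildes. Since $2-\tilde s=(2-s)/(1+\lambda)$, the new data are stable and $\tilde N=0$. This forces $\tilde\eps<0$ and $\tilde\Xi<0$, so Case 1 applies to them. Take $\beta=\tilde b$, so that $\beta\one\notin E$. Because $\one\cdot p\ge0$ on $E$, we have $\tilde E_K\subset E_K$. Hence $a\ge\tilde a>\beta$ and $\beta\one\in C_2$. Finally, $\tilde\zeta=\nabla H(\tilde p^0)$. So the inequality $\tilde\zeta\cdot p\le\tilde\zeta\cdot\tilde p^0$ holds on all of $E$, and hence on $C_2$.
\end{proof}

\begin{lemma}\label{lem:inactive}
If $p\in\cD'$ and $p_3\ge\max(p_1,p_2)$, then $p_1,p_2<a$ and $p$ lies in the interior of $C_3$. Moreover, the point $Q\in E_{12}$ with $Q_3=a$ belongs to $\cD$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:beta}, $p_1,p_2\le\beta<a$. They are not both equal to $\beta$, since then $p=\beta\one\notin E$. Say $p_1<\beta$. The set $C_3$ contains $\beta\one$ and a rotation of $Q$ whose second coordinate is $a$. A point of the segment joining them, close to $\beta\one$, strictly exceeds $p$ in its first two coordinates. So $p$ is interior to $C_3$. For the last claim, $Q\in\cD'$, and Lemma \ref{lem:beta} gives $Q_1,Q_2\le\beta<Q_3$. Thus the first claim applies to $Q$.
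\end{proof}

The next lemma is the key step. It prevents the two faces adjoining an axis from being used together.

\begin{lemma}[The One-Face Lemma]\label{lem:oneface}
Let $p\in E$ with $0\le p_3\le a$. The following cannot hold for both $i=1$ and $i=2$: there are a point $\bar p^i=p-\tau_ie_i$ and a number $\mu_i>0$ such that
$$H(\bar p^i)=0,\qquad \bar p^i\cdot R_i=0,\qquad \nu^i:=\nabla H(\bar p^i)+\mu_iR_i\in F_i^\circ.$$
\end{lemma}
\begin{proof}
If the property holds for an index $i$, then $\partial_iH(\bar p^i)=-\mu_i$, and therefore
\begin{equation}\label{tau}
H(p)=\tau_i(\tau_i/2-\mu_i),\qquad \partial_iH(p)=\tau_i-\mu_i.
\end{equation}
Suppose it holds for both indices. Since $H(p)\le0$, we have $\tau_i\ge0$ and $f_i:=\mu_i-\tau_i/2\ge0$.

Let $q$ be any point of $E_{12}$ with $q_3=p_3$; one such point is $(p_3/a)Q$. Put $d=p-q$, so that $d_3=0$. By Lemma \ref{lem:seg}, $\nu^i\cdot q\le\nu^i\cdot\bar p^i=\nu^i\cdot p$, which gives $d_1,d_2\ge0$. Also $d\cdot R_i\ge p\cdot R_i=\tau_i$. Expanding $H$ about $p$, and using $d'\Gamma d=\sum_{i=1}^2d_i(d\cdot R_i)-\eps d_1d_2$, we find
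\begin{equation}\label{three}
H(q)=\big[H(p)+f_1d_1+f_2d_2\big]+\frac12\sum_{i=1}^2d_i(d\cdot R_i-\tau_i)+\frac{|\eps|}2d_1d_2.
\end{equation}
The last two terms are non-negative, and so is the first if $H(p)=0$. If $H(p)<0$, then $\tau_i>0$ and $f_i=|H(p)|/\tau_i$. The first term is again non-negative, because
$$\frac{d_1}{\tau_1}+\frac{d_2}{\tau_2}\ge\frac{d_1}{d_1+r_1d_2}+\frac{d_2}{r_2d_1+d_2}=1+\frac{\chi d_1d_2}{(d\cdot R_1)(d\cdot R_2)}\ge1.$$
Since $H(q)\le0$, (\ref{three}) shows that every such $q$ satisfies $H(q)=0$ and $d_1d_2=0$.

Fix one such $q$, and by mirroring assume $d_1=0$. Then $q$ attains $c_2(\nu^2)$, so $q=\bar p^2$ by uniqueness. Now $\nabla H(q)\cdot d^2=\nu^2_1>0$, while $d^2\cdot R_2=0$ and $d^2\cdot R_1>0$. For small $\eta>0$, the point $q-\eta d^2$ thus lies in $E_{12}$, has third coordinate $p_3$, and has $H<0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:minus}
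In $\cR_-$, $I(v)=\max_{p\in\cD}p\cdot v$, and every point has an optimal path which is gradual or crossing. Gradual paths suffice unless
\begin{equation}\label{except}
2\rho<\min(r_1,r_2)<\max(r_1,r_2)<0.
\end{equation}
\end{theorem}
\begin{proof}
Let $V(v)=\max_{p\in\cD}p\cdot v$. The set $\cD$ is invariant under rotation.

\textbf{Step 1: the lower bound.} Inequality (\ref{sub}) holds for $K=\emptyset$ because $\cD\subset E$. It holds on the axes because $V(e_3)=a$ by Lemma \ref{lem:inactive}. For the faces, we claim:
\begin{equation}\label{claim}
\mbox{if $v\in F_1^\circ$ and $p$ attains $V(v)$, then $(p_2,p_3)=(q_2,q_3)$ for some $q\in E_1$.}
\end{equation}
If not, separation gives a vector $\nu=(0,\nu_2,\nu_3)$ with $\nu\cdot p>c_1(\nu)$. Since $p\in C_1$, $\nu$ has a negative coordinate. So for some $\lambda>0$ and $j\in\{2,3\}$, the vector $\nu+\lambda v$ is a non-negative multiple of $e_j$. Let $Q^j\in E_1\cap\cD$ be the rotation of $Q$ whose $j$th coordinate is $a$. Then $\nu\cdot(p-Q^j)>0$ and $v\cdot(p-Q^j)\ge0$. Hence $(\nu+\lambda v)\cdot(p-Q^j)>0$, which contradicts $p_j\le a$. This proves (\ref{claim}).

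It follows that $V(v)-V(w)\le p\cdot(v-w)\le c_1(v-w)$ for $v\in F_1^\circ$ and $w\in F_1$. By continuity (\ref{sub}) holds on $F_1$. Thus $V\le I$, and a single segment is optimal to any point on an axis.

\textbf{Step 2: the path.} Let $p$ attain $V(v)$, and rotate so that $p_3$ is its largest coordinate. Then $0\le p_3\le a$. By Lemma \ref{lem:inactive}, $\cD$ and $\cD'$ coincide near $p$, so $p$ is also a maximizer over $\cD'$. Small positive multiples of $\one$ are interior to all four sets defining $\cD'$. The sum rule for normal cones \cite[Corollary 23.8.1]{rock} therefore gives
$$v=\alpha e_3+w^1+w^2+\xi,$$
where
\begin{equation}\label{decomp}
\alpha\ge0,\qquad a\alpha\le p_3\alpha,\qquad w^i\in F_i,\qquad c_i(w^i)=p\cdot w^i,\qquad h(\xi)=p\cdot\xi.
\end{equation}

We simplify this decomposition while preserving (\ref{decomp}). If $w^i$ is a multiple of $e_3$, absorb it into $\alpha e_3$, using $a\le c_i(e_3)$. It cannot be a non-zero point of the other axis of $F_i$, since then $p_1$ or $p_2$ would be at least $a$. So suppose $w^i\in F_i^\circ$. Let $\bar p^i\in E_i$ dominate $p$ in the coordinates other than $i$. Since $c_i(w^i)=p\cdot w^i$, it agrees with $p$ in those coordinates and attains $c_i(w^i)$. Let $\mu_i$ be its multiplier in Lemma \ref{lem:seg}. If $\mu_i=0$, then $h(w^i)=p\cdot w^i$, and we absorb $w^i$ into $\xi$.

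By the One-Face Lemma, at most one non-zero $w^i$ remains. By mirroring, assume $w^1=0$. The three-stage path with vertices $0$, $\alpha e_3$, $\alpha e_3+w^2$, $v$ costs
$$a\alpha+c_2(w^2)+h(\xi)\le p\cdot v=V(v).$$
It is therefore optimal, and Lemma \ref{lem:stage} applies.

\textbf{Step 3: crossings.} Suppose $v\in F_j^\circ$ and $\alpha e_3+w^2\notin F_j$. We derive (\ref{except}). Clearly $j\ne2$, so $\xi_2=v_2>0$. Hence $H(p)=0$ and $\xi$ is a positive multiple of $u=\nabla H(p)$. By (\ref{grad}), $v_3\ge\xi_3\ge\xi_2>0$, so $j=1$. Then $w^2\ne0$ and $u_1<0<u_2$. In particular $p_1<p_2$.

Use the notation of Lemma \ref{lem:oneface} for $i=2$. Since $H(p)=0$ and $u_2>0$, (\ref{tau}) gives $\tau_2=2\mu_2$. Therefore
$$0<\nu^2_1=u_1+(r_2-2\rho)\mu_2.$$
So $r_2>2\rho$, and $r_1=\eps-(r_2-2\rho)<0$. It remains to exclude $r_2\ge r_1$. In that case, take $q$ from (\ref{claim}) and put $\tilde q=(p_2,q_1,p_3)$. Then $\tilde q\in E$ and
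$$\tilde q\cdot R_2=q\cdot R_1+(r_2-r_1)(p_2-p_3)\le0.$$
Thus $\tilde q\in E_2$. But $\tilde q\cdot w^2>p\cdot w^2=c_2(w^2)$, a contradiction.
\end{proof}

\section{The Large Deviations Principle}\label{sec:ldp}

We now prove Theorem \ref{thm:ldp}, so the data need not be symmetric. The reflection map may be multivalued, and the contraction principle is not available. The upper bound follows the usual Freidlin--Wentzell scheme \cite{fw}. For the lower bound we use Lemma \ref{lem:verify}, which means that uniqueness is needed only for two kinds of linear input.

\begin{lemma}\label{lem:unique}
Let $R$ be completely-$\mathcal S$ with positive $2\times2$ principal minors. In each of the following cases, every regulation of $x(t)=w+t\xi/T$ satisfies $z(T)=v$:
\begin{itemize}
\item[(i)] $w\in\R^3_+$, $\xi>0$ and $v=w+\xi$;
\item[(ii)] $|K|\le2$, $v,w\in F_K^\circ$ and $\xi=v-w-R\bar y$, where $\bar y\ge0$ vanishes outside $K$.
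\end{itemize}
\end{lemma}
\begin{proof}
For each non-empty $L$, Lemma \ref{lem:known}(i) provides an $\ell^L>0$ with $R_{LL}'\ell^L>0$.

\textbf{Part (i).} If (\ref{ae}) holds at $t$ and $L=K(t)\ne\emptyset$, then $R_{LL}\dot y_L=-\xi_L/T<0$. Multiplying by $\ell^L$ contradicts $\dot y\ge0$. So $K(t)=\emptyset$ almost everywhere, and $y=0$.

\textbf{Part (ii).} Put $\phi(t)=y(t)-t\bar y/T$, so that $z(t)=w+t(v-w)/T+R\phi(t)$. Let $T_0$ be the first time at which a coordinate outside $K$ vanishes, or $T_0=T$ if there is no such time. On $[0,T_0]$ the coordinates of $\phi$ outside $K$ are zero.

Suppose $K\neq\emptyset$. We claim that $\ell^K\cdot\dot z_K\le0$ almost everywhere on $[0,T_0]$. Note that $\dot z_K=R_{KK}\dot\phi_K$, and $\dot\phi_j\le0$ for $j\notin K(t)$. This proves the claim when $K(t)=\emptyset$. When $K(t)=K$, we have $\dot z_K=0$. In the remaining case $K=\{i,j\}$ and $K(t)=\{i\}$. Then $\dot z_i=0$, and so $\dot z_j=(\det R_{KK}/R_{ii})\dot\phi_j\le0$.

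Since $z_K(0)=0$, the claim gives $z_K=0$, and hence $\phi_K=0$. So for every $K$, the path $z$ follows the segment from $w$ to $v$ on $[0,T_0]$. No coordinate outside $K$ vanishes on this segment. Thus $T_0=T$ and $z(T)=v$.
\end{proof}

\begin{lemma}\label{lem:return}
Suppose every fluid path converges to the origin. For all $M,\eta>0$ there is a $T$ such that every triple on $[0,T]$ with $|z(0)|\le M$ and cost at most $M$ has $|z(t)|<\eta$ for some $t$.
\end{lemma}
\begin{proof}
Suppose not. On bounded intervals, inputs with bounded initial value and cost at most $M$ form a compact set. So the compactness property yields a triple on $[0,\infty)$ with total cost at most $M$ and $|z|\ge\eta$ throughout. Choose $t_m\ge m$ with $\lambda_m:=|z(t_m)|\le2\inf_{t\ge m}|z(t)|$. The path $z(t_m+\lambda_mt)/\lambda_m$ starts on the unit sphere and has norm at least $1/2$. It belongs to a triple of cost at most $(2\eta)^{-1}\int_{m}^\infty\|\dot x-\theta\|^2dt$, which tends to zero. A subsequence therefore converges to a fluid path whose norm is always at least $1/2$. This is a contradiction.
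\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Let $Z$ be stationary, and put $Z^u(t)=Z(ut)/u$ and $X^u(t)=(X(ut)-X(0))/u$. Then $Z^u$ comes from a regulation of $Z^u(0)+X^u$, and $X^u$ is independent of $Z^u(0)$. By Schilder's theorem, $X^u$ satisfies an LDP on each interval $[0,T]$, with the cost as rate function.

\textbf{The upper bound.} Fix a closed set $F$ and $M,\eta>0$, and take $T$ from Lemma \ref{lem:return}. Let $\mathcal A$ be the set of continuous $x$ with $x(0)=0$ such that, for some $w\ge0$ with $|w|\le M$, some regulation of $w+x$ has $z(T)\in F$. By the compactness property, $\mathcal A$ is closed. If $x\in\mathcal A$ has cost at most $M$, then the corresponding $z$ visits the ball of radius $\eta$. Replace the part before this visit by a direct segment from the origin. This shows that the cost of $x$ is at least $\inf_FI-C\eta$, where $C=\max_{|\xi|=1}h(\xi)$. By stationarity,
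$$\pi(uF)\le\pi\{|v|>uM\}+\mathbb P(X^u\in\mathcal A).$$
So (\ref{moment}) and Schilder's theorem give
$$\limsup_{u\to\infty}\frac1u\log\pi(uF)\le-\min\big(\kappa M,\;M,\;\inf_FI-C\eta\big).$$
Now let $M\to\infty$ and $\eta\to0$.

\textbf{The lower bound.} Let $U(v,\eta)$ be the open ball of radius $\eta$ about $v$, and define
$$J(v)=-\lim_{\eta\downarrow0}\,\liminf_{u\to\infty}\frac1u\log\pi(uU(v,\eta)).$$
Then $J$ is non-negative and lower semicontinuous, and $J(0)=0$. It suffices to show that $J\le I$.

Take $w,v,\xi,T$ as in Lemma \ref{lem:unique}, and $\eta>0$. By that lemma and the compactness property, there is an $\eta'>0$ such that $Z^u(T)\in U(v,\eta)$ whenever $Z^u(0)\in U(w,\eta')$ and $\sup_{t\le T}|X^u(t)-t\xi/T|<\eta'$. Stationarity, independence and Schilder's theorem give $J(v)\le J(w)+\frac T2\|\xi/T-\theta\|^2$. Minimizing over $T$, we get
\begin{equation}\label{J}
J(v)\le J(w)+h(\xi).
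\end{equation}

Let $v$ be an interior point and $w\in\R^3_+$. Apply (\ref{J}) first from $w$ to $w+\eta\one$, and then from $w+\eta\one$ to $v$. Letting $\eta\to0$ gives $J(v)\le J(w)+h(v-w)$. By lower semicontinuity this extends to all $v\in\R^3_+$. In particular $J$ is finite and Lipschitz. Next, (\ref{J}) and (\ref{dual}) give $J(v)-J(w)\le c_K(v-w)$ on $F_K^\circ$, and by continuity on $F_K$. So $J\le I$ by Lemma \ref{lem:verify}.

The last assertion of the theorem follows from Lemma \ref{lem:fluid}.
\end{proof}

\section{An Optimal Spiral and an Optimal Crossing Path}\label{sec:examples}

We first return to the example of \cite{lh}, in which $\rho=0$, $r_1=3/2$ and $r_2=0$. Here $G=17/4$, $N=23/4$ and $\Xi=13/4$, so (\ref{S}) holds. Theorem \ref{thm:zero} gives
$$I(v)=\frac4{17}(v_1+v_2+v_3)+\frac{36}{17}\min(v_1,v_2,v_3),\qquad k=\frac{26}{43}.$$
This confirms that a spiral is optimal. It also corrects the values in the arXiv version of \cite{lh}, which reports the shrink factor $0.5363$ and the cost $0.2384$ for the point $e_3$. The optimal values are $26/43\approx0.6047$ and $4/17\approx0.2353$.

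Next let $\rho=-2/5$, $r_1=-1$ and $r_2=4/5$. Then $\eps=3/5$ and $r<1$, so the parameters lie in $\cR_+$. We have $\chi=9/5$, $g_1=6/5$, $g_2=57/25$, and
$$a=\frac{30}7,\qquad A=\frac{20}{19}a,\qquad B=2a,\qquad \sigma_1=A-B+\frac45a=-\frac{12}{19}.$$
Proposition \ref{prop:cross}(ii) applies to $v=(0,1,20)$. Every gradual path or classic spiral to $v$ costs at least $660/7$, whereas $I(v)=660/7-4/19$. To three decimals, an optimal path is
$$0\to(0,\,0,\,20.715)\to(0.403,\,0,\,20.485)\to(0,\,1,\,20).$$
It climbs an axis, moves out along $F_2$, and crosses the interior to $F_1$. The inequalities $\eps>0$, $r<1$ and $\sigma_1<0$ persist under small changes of the parameters. This proves the last assertion of Theorem \ref{thm:main}.

\section{Conclusions}

For stable rotationally symmetric SRBM in the octant, we now have the LDP, the rate function, and an optimal path to every point. One question remains within this class. In $\cR_-$ we have shown that (\ref{except}) is necessary for crossing paths to be needed, but we have not given an exact criterion like that of Proposition \ref{prop:cross}.

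Without symmetry, Theorem \ref{thm:ldp} still applies, but the five-segment example in \cite{dr} indicates that the list of path types must be longer. In higher dimensions the proof of Lemma \ref{lem:unique} breaks down on faces where three or more coordinates vanish, so extending the LDP will require a further hypothesis or a different argument.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:points}]
If $\one\cdot\ell>0$, the non-zero root of $t\mapsto H(t\ell)$ is $t=2(\one\cdot\ell)/\ell'\Gamma\ell>0$. Put $\psi(\ell)=\ell_1\ell_2+\ell_2\ell_3+\ell_3\ell_1$. We use the identities
$$\ell'\Gamma\ell=\sum_i\ell_i(\ell\cdot R_i)-\eps\psi(\ell),\qquad \sum_i\ell\cdot R_i=S\,\one\cdot\ell,\qquad S-\eps=1+2\rho.$$

For $\ell=(1,-s,1)$ we have $\ell\cdot R_2=0$ and $\psi(\ell)=1-2s$. So $\ell'\Gamma\ell=G$, and the root is $b$.

For $\ell=n$, note that $R_1\cdot R_2=S-\chi$ and $|R_i|^2=\Delta+S-\chi$. Hence $|n|^2=\Delta^2+2\Delta(S-\chi)$ and $\psi(n)=-\Delta(S-\chi)$. So $n'\Gamma n=\Delta[\chi S+\eps(S-\chi)]$, and the root is $a_0/\chi$. This proves that $b,a_0>0$ and $H(p^0)=H(P)=0$. Equation (\ref{compare}) follows from $2-s-\chi=(1-r_1)(1-r_2)$.

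\textbf{Part (i).} We have $(1,-s,1)\cdot R_1=1+r_2-sr_1=S(1-r_1)$. Since $N=G+2\eps(2-s)$,
$$\partial_2H(p^0)=-1-\eps b=-N/G,$$
so $\zeta_2=0$. By (\ref{grad}), $\zeta_3-\zeta_1=(r_1-r_2)N/G$ and $\zeta_1+\zeta_3=p^0\cdot\zeta/b=2-s$. Therefore
$$2G\zeta_1=(2-s)\big[N-2\eps(2-s)\big]-(r_1-r_2)N=-2\Xi.$$

\textbf{Part (ii).} The remaining claims follow from $n=R_1\times R_2$ and $\chi-n_i=S(1-r_i)$.

\textbf{Part (iii).} By mirroring, consider only $d^2$. Since $(d^2)'\Gamma d^2=g_2$, we must show that $\nabla H(P)\cdot d^2=-g_2m_1/2$. Writing $P=P_1d^2+a_0(0,-r_1,1)$, we get
$$\nabla H(P)\cdot d^2=g_2P_1+a_0\big[r_1r_2+\rho(1-s)\big]-(1-r_2).$$
Also $g_2A=a_0(\chi+\eps)$. After multiplication by $2/a_0$, the required identity becomes
$$\frac{(\chi+\eps r_2)(r_1^2-r_2)}{\chi}+\chi+\eps+2r_1r_2+(s-\eps)(1-s)=(1-r_2)\Big[S+\frac{\eps(S-\chi)}\chi\Big].$$
Both sides equal $1+r_1-r_1r_2-r_2^2+(\eps/\chi)(s-r_2^2-r_1r_2^2)$.
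\end{proof}

\end{document}
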